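\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ferry}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\bc}{C_B^{(\star)}}
\newcommand{\problemdef}[3]{%
  \begin{center}
  \begin{minipage}{0.95\textwidth}
  \textsc{#1}\par\smallskip
  \begin{tabularx}{\textwidth}{@{}lX@{}}
  \textbf{Input:} & #2\\
  \textbf{Task:} & #3
  \end{tabularx}
  \end{minipage}
  \end{center}}

\title{Hardness of Temporal Betweenness:\\ One Reduction for Four Variants}
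\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{betweenness centrality} of a vertex records what share of the optimal
paths between other vertices runs through it. In a \emph{temporal graph}, one may
take the optimal paths to be the foremost or the fastest ones, and one may require
their time labels to increase strictly or not. Bu\ss, Molter, Niedermeier, and
Rymar proved that all four resulting centralities are \#P-hard to compute. Their
proof combines three reductions and starts from different problems in the strict
and the non-strict case.

We give a shorter proof with a single reduction. From a bipartite graph with
$\mu$ matchings we build a temporal graph in which one vertex has betweenness
exactly $1/\mu$ in all four variants. The proof consists of one bijection and a
check of three kinds of vertex pairs. It also shows that hardness persists when
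every edge has just one time label and the underlying graph is bipartite.
\end{abstract}

\section{Introduction}\label{sec:intro}

Betweenness centrality~\cite{Freeman} is a standard way of ranking the vertices
of a network, and in static graphs it can be computed in polynomial
time~\cite{Brandes}. In a temporal graph, edges are available only at given time
steps, and paths have to follow the order of time. Here it is natural to prefer
paths that arrive earliest (\emph{foremost} paths) or take the least time
(\emph{fastest} paths)~\cite{BFJ}. One also has to decide whether a path may use
several edges in one time step (\emph{non-strict}) or not (\emph{strict}).

The main hardness theorem of Bu\ss{} et al.~\cite{BMNR} says that temporal
betweenness is \#P-hard for all four combinations of these choices. We show that
the four statements follow from one identity about one temporal graph.

\paragraph{Related work.}
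The proof of Bu\ss{} et al.~\cite{BMNR} has three parts. Counting non-strict
temporal paths is hard because it includes counting static paths, as Afrasiabi
Rad et al.~\cite{AFG} had observed. Counting strict temporal paths is shown to be
hard by a reduction from counting bipartite matchings. A third reduction passes
from path counting to betweenness. It adds a new source, a new target, and a
bypass vertex between them.\footnote{The full version of~\cite{BMNR} gives the
betweenness of the bypass vertex as $4/(p+1)$, where $p$ is the number of paths
being counted. Only one of the four paths considered there is strict, and in the
strict case the value is $1/(p+1)$. The theorem is unaffected, and we do not use
this calculation.}

Mutzel and Oettershagen~\cite[Section~6]{MO} gave another hardness proof for
counting foremost strict paths, in directed temporal graphs. They repeat a static
$n$-vertex graph over a varying number of time steps and recover its path counts
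from $n-1$ oracle answers, which form a triangular system with binomial
coefficients. They do not consider betweenness. Their argument can be adapted to
replace the second part above, but the other two parts are then still needed.

Enright et al.~\cite{EMM} study the parameterized and approximation complexity of
counting temporal paths, and they rely on the reduction of~\cite{BMNR} to carry
hardness over to betweenness. For tractable variants of temporal betweenness,
which are not our subject, see~\cite{BMNR,RMNN,BCV}.

\paragraph{Our contributions.}
We map a bipartite graph $H$ with $\mu(H)$ matchings to a temporal graph with a
vertex $v$ such that
\[
  \bc(v)=\frac{1}{\mu(H)}
\]
for each of the four variants $\star$ (Theorem~\ref{thm:main}). The only outside
result we use is Valiant's theorem that $\mu$ is \#P-hard to
compute~\cite{Valiant}, which is also used in~\cite{BMNR}.
Table~\ref{tab:compare} compares the proof with the earlier routes.

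\begin{table}[t]
\centering
\small
\begin{tabular}{llll}
\toprule
 & Bu\ss{} et al.~\cite{BMNR} & \cite{MO} combined with~\cite{BMNR} & This paper\\
\midrule
Source problems & paths and matchings & paths & matchings\\
Constructions & three & three & one\\
Strict and non-strict & separate arguments & separate arguments & same instance\\
Oracle calls & one & $n-1$ (strict case) & one\\
Recovering the count & one division & divisions, linear system & one division\\
\bottomrule
\end{tabular}
\caption{Three routes to the \#P-hardness of foremost and fastest temporal
betweenness.}
\label{tab:compare}
\end{table}

The idea is to let one side of $H$ consist of \emph{times} rather than vertices.
Let the sides be $\{1,\dots,m\}$ and $B$, and allow a traveler to move to $b\in B$
in round $i$, from wherever they are, exactly when $i$ is adjacent to $b$. A
temporal path then uses no round twice and no vertex of $B$ twice. These two
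conditions are the definition of a matching.

Three ingredients come from earlier work. Reading a matching in increasing order
of one side, and measuring paths against a bypass vertex, are both due to Bu\ss{}
et al.~\cite{BMNR}. Realizing a one-way move by a vertex of degree two with
consecutive labels is a device of Zschoche et al.~\cite{ZFMN}, who used it for
temporal separators.

What differs from~\cite{BMNR} is the encoding of the matching. There, $i$ is a
vertex with two kinds of edges, and one argues that each kind is used in only one
direction. That argument fails for non-strict paths, which can enter and leave $i$
in the same time step. Once these vertices are gone, neither the argument nor a
second source problem is needed.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:hard} contains
the whole proof, and Section~\ref{sec:conclusion} discusses its scope.

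\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{BMNR} and write $[k]=\{1,\dots,k\}$.

\subsection{Temporal Graphs and Paths}

\begin{definition}[Temporal Graph]
A \emph{temporal graph} $\TG=(V,\E,T)$ consists of a finite vertex set $V$, a
\emph{lifetime} $T\in\mathbb{N}$, and a set $\E\subseteq\binom{V}{2}\times[T]$ of
undirected \emph{time edges}. If $(e,t)\in\E$, then $t$ is a \emph{label} of the
edge $e$.
\end{definition}

Forgetting the labels gives the \emph{underlying graph}. Following Casteigts et
al.~\cite{CCS}, we call $\TG$ \emph{simple} if no edge has more than one label.

\begin{definition}[Temporal Path]
A \emph{temporal path} from $x_0$ to $x_k$, where $k\ge1$, is a sequence
\[
  x_0\step{t_1}x_1\step{t_2}\cdots\step{t_k}x_k
\]
of pairwise distinct vertices with $(\{x_{j-1},x_j\},t_j)\in\E$ for all $j\in[k]$
and $t_1\le\dots\le t_k$. It is \emph{strict} if $t_1<\dots<t_k$. It \emph{starts}
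at time $t_1$, \emph{arrives} at time $t_k$, and has \emph{duration} $t_k-t_1$.
\end{definition}

\subsection{Optimal Paths and Temporal Betweenness}

The \emph{non-strict} model admits all temporal paths, and the \emph{strict} model
admits only the strict ones. An admitted path from $x$ to $y$ is \emph{foremost}
if it minimizes the arrival time among the admitted paths from $x$ to $y$. It is
\emph{fastest} if it minimizes the duration among them.\footnote{In~\cite{BMNR}
the minimum is taken over temporal walks, which may repeat vertices. This gives
the same optimal paths: removing closed subwalks from a walk leaves a path that
starts no earlier, arrives no later, and is strict if the walk was.}
A \emph{variant} $\star$ is a choice of one of the two models and one of the two
criteria. Let $\sigma^{(\star)}_{xy}$ be the number of paths from $x$ to $y$ that
are optimal in variant $\star$, and let $\sigma^{(\star)}_{xy}(v)$ be the number
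of those that contain $v$.

\begin{definition}[Temporal Betweenness]
For $v\in V$, let
\[
  \bc(v):=\sum_{(x,y)}\frac{\sigma^{(\star)}_{xy}(v)}{\sigma^{(\star)}_{xy}},
\]
where $(x,y)$ ranges over the ordered pairs of distinct vertices of
$V\setminus\{v\}$ with $\sigma^{(\star)}_{xy}>0$.
\end{definition}

\section{Hardness of Foremost and Fastest Temporal Betweenness}\label{sec:hard}

A problem is \emph{\#P-hard} if every function in \#P can be computed in
polynomial time with an oracle for it. Valiant~\cite{Valiant} proved that the
first of the following two problems is \#P-hard. We reduce it to the second, using
one oracle call.

\problemdef{Imperfect Matchings}{A bipartite graph $H$.}{Compute the number
$\mu(H)$ of matchings of $H$ of all sizes, including the empty matching.}

\problemdef{$\star$-Temporal Betweenness}{A temporal graph $\TG$ and a vertex $v$
of $\TG$.}{Compute the rational number $\bc(v)$.}

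Let $H$ have sides $[m]$ and $B$, and write its edges as pairs $(i,b)$ with
$i\in[m]$ and $b\in B$. Deleting isolated vertices does not change $\mu(H)$, so we
assume that every $b\in B$ has a neighbor.

\begin{construction}\label{con:main}
The temporal graph $\TG_H$ has lifetime $T:=2m+3$. Start with the vertex set
$B\cup\{s,r,v,z\}$ and add the following (see Figure~\ref{fig:example}).
\begin{enumerate}
\item The edge $\{r,z\}$ with label $1$, and the edges $\{s,r\}$ and $\{s,v\}$
with label $2$.
\item For every edge $(i,b)$ of $H$ and every $u\in B\cup\{r\}$ with $u\ne b$, a
new vertex $f$, called a \emph{ferry}, together with the edge $\{u,f\}$ with label
$2i+1$ and the edge $\{f,b\}$ with label $2i+2$. We abbreviate
$u\step{2i+1}f\step{2i+2}b$ by $u\ferry{i}b$.
\item For every $u\in B\cup\{v\}$, the edge $\{u,z\}$ with label $T$.
\end{enumerate}
\end{construction}

All labels at ferries lie strictly between $2$ and $T$. There are
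$|B|\cdot|E(H)|$ ferries, so $\TG_H$ can be built in polynomial time. It is
simple, and its underlying graph is bipartite with $B\cup\{r,v\}$ as one side.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,
  vx/.style={circle,draw,minimum size=7mm,inner sep=0pt},
  lab/.style={fill=white,inner sep=1.5pt,font=\footnotesize},
  fer/.style={->,>=stealth,dashed},
  hi/.style={line width=.6mm}]
  \node[vx] (a1) at (-5,1) {$1$};
  \node[vx] (a2) at (-5,-1) {$2$};
  \node[vx] (hb) at (-3,1) {$b$};
  \node[vx] (hc) at (-3,-1) {$c$};
  \draw[hi] (a1) -- (hb);
  \draw (a2) -- (hb);
  \draw[hi] (a2) -- (hc);
  \node at (-1.5,0) {$\mapsto$};
  \node[vx] (s) at (0,0) {$s$};
  \node[vx] (r) at (2,0) {$r$};
  \node[vx] (b) at (6.5,1.7) {$b$};
  \node[vx] (c) at (6.5,-1.7) {$c$};
  \node[vx] (z) at (10.5,0) {$z$};
  \node[vx] (v) at (5.25,-3.1) {$v$};
  \draw[hi] (s) -- node[lab] {$2$} (r);
  \draw (s) to[bend right=20] node[lab] {$2$} (v);
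  \draw (v) to[bend right=20] node[lab] {$7$} (z);
  \draw (r) .. controls (3,3.8) and (9.5,3.8) .. node[lab] {$1$} (z);
  \draw (b) -- node[lab] {$7$} (z);
  \draw[hi] (c) -- node[lab] {$7$} (z);
  \draw[fer,hi] (r) to[bend left=16] node[lab] {$3,4$} (b);
  \draw[fer] (r) to[bend right=10] node[lab] {$5,6$} (b);
  \draw[fer] (r) -- node[lab] {$5,6$} (c);
  \draw[fer] (c) to[bend left=50] node[lab] {$3,4$} (b);
  \draw[fer] (c) -- node[lab] {$5,6$} (b);
  \draw[fer,hi] (b) to[bend left=50] node[lab] {$5,6$} (c);
\end{tikzpicture}
\caption{A bipartite graph $H$ with five matchings and the temporal graph $\TG_H$.
Each dashed arrow stands for a ferry with its two undirected edges. The bold
matching corresponds to the bold path, and the empty matching corresponds to the
path through $v$. The betweenness of $v$ is $1/5$.}
\label{fig:example}
\end{figure}

We first list the temporal paths from $s$ to $z$.

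\begin{lemma}\label{lem:paths}
The temporal paths from $s$ to $z$ in $\TG_H$ are the path $s\step{2}v\step{T}z$
and, for each non-empty matching $\{(i_1,b_1),\dots,(i_k,b_k)\}$ of $H$ with
$i_1<\dots<i_k$, the path
\begin{equation}\label{eq:path}
  s\step{2}r\ferry{i_1}b_1\ferry{i_2}\cdots\ferry{i_k}b_k\step{T}z.
\end{equation}
In particular, there are $\mu(H)$ of them, and each is strict, starts at time $2$,
and arrives at time $T$.
\end{lemma}

\begin{proof}
Let $P$ be a temporal path from $s$ to $z$. If $P$ contains $v$, then it is
$s\step{2}v\step{T}z$, because $v$ has no other neighbors. Otherwise $P$ begins
with $s\step{2}r$. It is then too late for the edge $\{r,z\}$, so $P$ enters $z$
from $B$, and all edges in between are edges at ferries. A ferry has only two
edges, and their labels determine the direction in which it is crossed. Hence $P$
has the form~\eqref{eq:path} for some edges $(i_1,b_1),\dots,(i_k,b_k)$ of $H$
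with $k\ge1$. The $b_j$ are distinct because $P$ is a path, and
$2i_j+2\le 2i_{j+1}+1$ gives $i_j<i_{j+1}$. So these edges form a matching.

Conversely, take a non-empty matching and sort it so that $i_1<\dots<i_k$. The
vertices $r,b_1,\dots,b_k$ are distinct, so the ferries in~\eqref{eq:path} exist
and no vertex is repeated. The labels increase strictly. Different matchings give
different paths, since each ferry belongs to one edge of $H$.
\end{proof}

All these paths are admitted in both models and are tied under both criteria. This
already gives the path-counting results of~\cite{BMNR}.

\begin{corollary}
Counting all, all foremost, or all fastest temporal paths between two given
vertices is \#P-hard, in both the strict and the non-strict model.
\end{corollary}

For the main theorem, it remains to see that $v$ matters to no pair other than
$(s,z)$.

\begin{theorem}\label{thm:main}
In $\TG_H$ we have $\bc(v)=1/\mu(H)$ for each of the four variants $\star$. Hence
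temporal betweenness is \#P-hard for foremost and for fastest paths, both strict
and non-strict, even on simple temporal graphs with a bipartite underlying graph.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:paths}, there are $\mu(H)$ optimal paths from $s$ to $z$ in
every variant, and exactly one of them contains $v$. So the pair $(s,z)$
contributes $1/\mu(H)$.

Now let $P$ be any temporal path with $v$ as an inner vertex. Then $P$ contains
$s\step{2}v\step{T}z$. Before this part it can use only labels $1$ and $2$, after
it only label $T$, and it cannot visit $z$ twice. Thus $P$ is a subpath of
\[
  r\step{2}s\step{2}v\step{T}z\step{T}b
\]
for some $b\in B$ (omit the last step if $B$ is empty). In particular, $P$ arrives
at time $T$ and has duration $T-2=2m+1$.

If the ends of $P$ are not $(s,z)$, then they are $(r,z)$, $(r,b)$, or $(s,b)$.
With $i$ a neighbor of $b$ in $H$, these pairs are also joined by the strict paths
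\[
  r\step{1}z,\qquad r\ferry{i}b,\qquad s\step{2}r\ferry{i}b,
\]
respectively. Each of them arrives before time $T$ and has duration at most $2m$.
So $P$ is not optimal in any variant, and all pairs other than $(s,z)$
contribute~$0$.

Therefore $\mu(H)=1/\bc(v)$. Since $\TG_H$ can be built in polynomial time, one
betweenness value solves \textsc{Imperfect Matchings}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The \#P-hardness of foremost and fastest temporal betweenness does not depend on
the difference between strict and non-strict paths. A temporal path never returns
to an earlier time or to an earlier vertex, and these two constraints suffice to
express a bipartite matching.

Two refinements lie outside the scope of this reduction. First, the lifetime of
$\TG_H$ grows with $H$. This is to be expected of any reduction that covers the
strict model: a strict path has at most $T$ edges, so for constant $T$ all strict
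paths can be listed in polynomial time. Counting non-strict paths, in contrast, is
hard already for $T=1$~\cite{AFG,BMNR}. Second, the number of matchings can be
approximated efficiently~\cite{JS}, so our instances give no hardness of
approximation. For results in that direction, see Enright et al.~\cite{EMM}.

\end{document}
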